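\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Zz}{\mathcal Z}

\begin{document}
\title[Almost sure scattering]{Almost sure scattering for cubic NLS up to the mean field threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing cubic NLS in dimensions $n=2,3,4$ with Gaussian data of arbitrary size, obtained by applying a pseudodifferential operator to white noise. We prove almost sure scattering in the whole range of symbol orders for which the expected potential is integrable in time. This holds for every symbol of sextic or steeper oscillator type, and for a generic symbol in all other cases. For random Hermite series the range is $s>-n/2$, the threshold below which the data are no longer functions. The proof combines Gaussian concentration with rotations of the random phases, and uses no expansion of the solution.
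\end{abstract}
\maketitle

{\em\small Msc: 35Q55, 35R60}

\section{Introduction and main results}

Our subject is the long time behaviour of the solutions to
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu+\Delta u=|u|^2u,\quad (t,x)\in\R\times\R^n,\\
u(0)=u_0,
\end{cases}
\end{equation}
for random data of infinite mass. We work mainly in dimensions $n=2,3,4$, which run from the mass critical to the energy critical case. There, smooth and localized data scatter by \cite{Do}, \cite{GV}, \cite{RV}.

Random data can be much rougher than the deterministic theory permits. Let $H=-\Delta+|x|^2$, and let $\Hh^s$ be the space with norm $\|H^{s/2}u\|_{L^2}$. For random Hermite series, Poiret, Robert and Thomann \cite{PRT} proved local existence, and scattering with positive probability, at $s=0$. Burq, Koch, Tzvetkov and Visciglia \cite{BKTV} obtained almost sure scattering for
\[
s>0\ \ (n=2),\qquad s\ge-\tfrac14\ \ (n=3),\qquad s\ge-\tfrac12\ \ (n=4).
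\]
See \cite{BTh} for $n=1$, and \cite{BOP}, \cite{Ca}, \cite{CFU}, \cite{DLM}, \cite{SSW1}, \cite{SSW2} for randomizations in frequency. These works write the solution as a free wave, or a finite expansion in it, plus a smoother remainder. The free wave itself stays bounded all the way down to $s>-n/2$ (see \cite{PRT}, \cite{IRT}), and one would like to know whether the nonlinear theory extends that far. On tori, the local problem was solved up to the probabilistic scaling by the random tensor theory of Deng, Nahmod and Yue \cite{DNY}. Here we reach the threshold $s>-n/2$, and its analogue for every other balance between regularity and decay, globally in time and for large data.

\subsection{The random data and main results}
Fix $a,b>0$ and set
\[
\Lambda(x,\xi)=1+|x|^{1/a}+|\xi|^{1/b},\qquad d=\frac{n(a+b)}2,\qquad \sigma_c=\frac{a+(n-1)b}2 .
\]
Let $S^\sigma$ be the Fr\'echet space of symbols $q\in C^\infty(\R^{2n})$ such that $|\partial^\gamma q|\le C_\gamma\Lambda^{-\sigma}$ for all $\gamma$. Our data are
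\begin{equation}\label{data}
u_0=q^w(x,D)\zeta,\qquad q\in S^\sigma,
\end{equation}
where $q^w$ is the Weyl quantization and $\zeta$ is complex white noise on $\R^n$.

To realize $\zeta$, choose a real $\vartheta\in C_c^\infty((-1,1)^n)$ with $\sum_{j\in\Z^n}\vartheta(x-j)^2=1$, and put
\[
e_z(x)=(2\pi)^{-n/2}e^{ik\cdot x}\vartheta(x-j),\qquad z=(j,k)\in\Z^{2n}.
\]
Then $\sum_z|\langle f,e_z\rangle|^2=\|f\|_{L^2}^2$, so we may take $\zeta=\sum_zg_ze_z$ with independent standard complex Gaussians $g_z$. Define
\[
\|f\|_{\Hh^s_{a,b}}^2=\sum_z\Lambda(z)^{2s}|\langle f,e_z\rangle|^2 .
\]
One has $\Hh^s_{1,1}=\Hh^s$ (see \cite{BCG}, \cite{Gr}). The natural regularity of \eqref{data} is $u_0\in\Hh^s_{a,b}$ for $s<\sigma-d$. For dyadic $N$, let $u_N$ be the solution with the Schwartz datum $\sum_{\Lambda(z)<2N}g_z\,q^we_z$.

\begin{definition}\label{def}
We say that \emph{scattering holds} for a realization of $\zeta$ if $u_N$ is global for large $N$ and there is a function $u$ such that, for every $s<\sigma-d$,
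\[
\|u_N-u\|_{L^2(\R;L^\infty)}+\sup_{t\ne0}|t|^{1/2}\|u_N-u\|_{L^\infty}+\sup_{t}\|e^{-it\Delta}(u_N-u)\|_{\Hh^s_{a,b}}\overset{N\to\infty}\longrightarrow0,
\]
and there are $u_0^\pm\in\Hh^s_{a,b}$ such that
\[
\|e^{-it\Delta}u(t)-u_0^\pm\|_{\Hh^s_{a,b}}\overset{t\to\pm\infty}\longrightarrow0 .
\]
\end{definition}

In this case $u$ is locally bounded and solves the equation in $\{t\neq0\}$. Its profile $e^{-it\Delta}u$ is continuous in $\Hh^s_{a,b}$ and equals $u_0$ at $t=0$. No renormalization is involved.

\begin{theorem}\label{main}
Let $n\in\{2,3,4\}$ and $\sigma>\sigma_c$.
\begin{enumerate}
\item[(i)] If $b\ge3a$, then scattering holds almost surely for every $q\in S^\sigma$.
\item[(ii)] Let $a,b$ be arbitrary. Let $E$ be a complete metric space and $m\mapsto q_m$ a continuous map from $E$ to $S^\sigma$, with $q_m\in\Ss(\R^{2n})$ for a dense set of $m$. Then, for every $m$ in a dense $G_\delta$ subset of $E$, scattering holds almost surely for $q=q_m$.
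\end{enumerate}
In both cases $u$ does not depend on the regularization. If Schwartz symbols $q_\nu$ tend to $q$ in $S^{\sigma_1}$, where $\sigma_c<\sigma_1\le\sigma$, then the profiles of the solutions with data $q_\nu^w\zeta$ tend in probability to that of $u$ in $L^\infty(\R;\Hh^s_{a,b})$, for $s<\sigma_1-d$.
\end{theorem}

The next statement holds for every symbol and covers the energy supercritical dimensions.

\begin{theorem}\label{small}
Let $n\ge2$, $a,b>0$, $\sigma>\sigma_c$ and $q\in S^\sigma$, and allow either sign in front of the nonlinearity. Then scattering holds with positive probability. The probability of scattering for the symbol $\lambda q$ tends to $1$ as $\lambda\to0$.
\end{theorem}

Here are three examples.
\begin{itemize}
\item \emph{Hermite series.} Take $a=b=1$, so that $\sigma_c=n/2$. Let $E^s$ be the Fr\'echet space of $m\in C^\infty([1,\infty))$ with
\[
\sum_{R\ge1\text{ dyadic}}R^{2(s+n)}\|m(R^2\cdot)\|^2_{C^l([1,4])}<\infty\quad\text{for all }l .
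\]
By the functional calculus of $H$ \cite{He}, the Weyl symbol of $m(H)$ lies in $S^{s+n}$ and depends continuously on $m$. It is Schwartz if $m$ has compact support. In an eigenbasis $H\varphi_l=\lambda_l\varphi_l$ the datum is the Gaussian series $\sum_lm(\lambda_l)g_l\varphi_l\in\Hh^s$. Hence \emph{for every $s>-n/2$ and generic $m\in E^s$ this series scatters almost surely}. For generic $m$ its law has full support in $\Hh^s$ and gives measure zero to every $\Hh^{s'}$ with $s'>s$. The thresholds $0,-\frac14,-\frac12$ above become $-1,-\frac32,-2$.
\item \emph{Anharmonic oscillators.} Take $q=\lambda(1+|\xi|^2+|x|^{2l})^{-\sigma/2}$ with an integer $l\ge3$, and $a=1/l$, $b=1$. Part (i) gives almost sure scattering for every $\lambda$ as soon as the local Sobolev regularity $\sigma-\frac n2$ exceeds $-\frac12+\frac1{2l}$. This includes data which are not functions.
\item \emph{Slow decay.} Let $q=\langle x\rangle^{-\beta}h(\xi)$ with $h\in\Ss(\R^n)$. Taking $a=1$ and $b$ small, Theorem \ref{small} applies for every $\beta>\frac12$, whereas the scale invariant decay is $\beta=1$. Theorem \ref{main}(ii) applies to generic symbols with such decay.
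\end{itemize}

\begin{remark}
The exponent $\sigma_c$ has a simple meaning. At leading order, the variance of $e^{it\Delta}u_0(x)$ is a multiple of $\int|q(x-2t\xi,\xi)|^2d\xi$, and $\iint\Lambda(-2t\xi,\xi)^{-2\sigma}d\xi\,dt$ is finite exactly when $\sigma>\sigma_c$. At $\sigma=\sigma_c$ the expected potential should therefore create an infinite phase. We do not prove ill-posedness for $\sigma\le\sigma_c$.
\end{remark}

\begin{remark}
When $b<3a$ we do not obtain probability one for every symbol. In particular, for $H^{-\sigma/2}\zeta$ with $\sigma$ close to $n/2$ we only have Theorem \ref{small}. Our results also do not contain that of \cite{BKTV}, which in its smaller range allows more general coefficients and gives a remainder in $\Hh^1$.
\end{remark}

\subsection{Phase rotations and strategy of proof}
We estimate the increments $u_N-u_{N/2}$ in each region $\Lambda\sim R$ of phase space, using two observations.

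First, among solutions bounded in $L^2_tL^\infty_x$ the flow is Lipschitz in $L^2$. By Gaussian concentration, a linear functional of the solution hardly changes when we rotate the phases of the $g_z$ with $\Lambda(z)\ge L$.

Second, we choose the rotations which imitate translations and Galilean boosts. Since these are symmetries of the equation, the average of the solution over the rotations is negligible outside $\Lambda\lesssim L$.

Take $L$ slightly smaller than $R$. The part of the solution at $\Lambda\sim R$ is then close to its average, and the average is almost zero. So it obeys essentially the same pointwise bounds as a Gaussian free wave. This returns the $L^2_tL^\infty_x$ bound when $\sigma>\sigma_c$.

The outcome is Proposition \ref{key}: a bound on one sufficiently fine approximation propagates to all the following ones. Theorems \ref{small} and \ref{main}(ii) follow from it directly. For Theorem \ref{main}(i) we use that, when $b\ge3a$, the high frequencies disperse at very early times. Afterwards the rough part of the solution is differentiable in pseudoconformal variables, and an energy estimate controls the rest.

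The use of dyadic increments in random data problems is taken from \cite{Br1}, \cite{DNY}, and random superpositions of wave packets appear in \cite{Br2}. Concentration of measure was applied to random eigenfunction series in \cite{BL}. Our energy estimate adapts the one in \cite{BKTV}, which builds on \cite{BTz}.

Throughout, $K,L,N,R\ge1$ are dyadic, $\mu=\min(a,b)$ and $F(u)=|u|^2u$. The profile of a solution $u$ is $p=e^{-it\Delta}u$. In Sections \ref{sec:det} and \ref{sec:sto} the dimension $n\ge2$ and the sign are arbitrary.

\section{Deterministic bounds}\label{sec:det}

All solutions in this section are Schwartz in $x$. Such solutions exist locally in time and depend smoothly on parameters. Put $\|f\|_{\Sigma^m}=\|\langle x\rangle^mf\|_{L^2}+\|f\|_{H^m}$, and recall that
\begin{equation}\label{disp}
\|e^{it\Delta}f\|_{L^\infty}\lesssim\langle t\rangle^{-n/2}\|f\|_{\Sigma^m},\qquad m>n/2 .
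\end{equation}

\begin{lemma}\label{diff}
Let $u$, $u+W$, $u'$, $u'+W'$ be solutions on $I=[t_0,t_1]$ with norms at most $A$ in $L^2(I;L^\infty)$. Then, with constants depending only on $A$,
\begin{align*}
\|u-u'\|_{L^\infty L^2}&\lesssim\|(u-u')(t_0)\|_{L^2},\\
\|W-W'\|_{L^\infty L^2}&\lesssim\|(W-W')(t_0)\|_{L^2}+\|W'\|_{L^2L^\infty}\|u-u'\|_{L^\infty L^2}.
\end{align*}
\end{lemma}

\begin{proof}
Let $M(t)$ be the sum of the four $L^\infty$ norms. We have $|F(u)-F(u')|\lesssim M^2|u-u'|$ and
\[
|F(u+W)-F(u)-F(u'+W')+F(u')|\lesssim M^2|W-W'|+M|W'||u-u'| .
\]
The $L^2$ energy inequality and Gr\"onwall's lemma give both bounds.
\end{proof}

We write $\T=\R/2\pi\Z$ and use normalized measure on tori.

\begin{lemma}\label{fields}
Let $u(t,x,\theta)$, $\theta=(h,\eta)\in\T^n\times\T^n$, be a smooth family of solutions on $I=[t_0,t_1]$ with $\int_I\sup_\theta\|u\|^2_{L^\infty}dt\le A^2$. Let $Z$ be one of the operators $\partial_{x_l}-\partial_{h_l}$, $x_l+i\partial_{\eta_l}$. Then for every integer $m\ge0$
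\[
\|Z^mp(t)\|_{L^2_{x,\theta}}\le e^{C_mA^2}\|Z^mp(t_0)\|_{L^2_{x,\theta}},\qquad t\in I .
\]
\end{lemma}

\begin{proof}
Let $Y$ be a constant real vector field on $\R^n\times\T^{2n}$. Integration by parts gives the Gagliardo--Nirenberg inequality
\[
\|Y^lv\|_{L^{2m/l}}\lesssim\|v\|_{L^\infty}^{1-l/m}\|Y^mv\|_{L^2}^{l/m},
\]
with a constant independent of $Y$. By the Leibniz rule and H\"older's inequality,
\begin{equation}\label{moser}
\|Y^mF(v)\|_{L^2}\le C_m\|v\|^2_{L^\infty}\|Y^mv\|_{L^2}.
\end{equation}
The operator $Z_t=e^{it\Delta}Ze^{-it\Delta}$ commutes with $i\partial_t+\Delta$. It equals either $\partial_{x_l}-\partial_{h_l}$ or, for $t\neq0$,
\[
x_l+2it\partial_{x_l}+i\partial_{\eta_l}=i\,e^{i|x|^2/4t}(2t\partial_{x_l}+\partial_{\eta_l})e^{-i|x|^2/4t}.
\]
Since $F$ commutes with multiplication by a phase, \eqref{moser} holds with $Z_t$ in place of $Y$. We conclude by Gr\"onwall's lemma.
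\end{proof}

For a family independent of $\theta$ we obtain
\begin{equation}\label{persist}
\|p(t)\|_{\Sigma^m}\le C(m,A)\|p(t_0)\|_{\Sigma^m}.
\end{equation}
In particular, a solution continues as long as its $L^2L^\infty$ norm is finite.

\begin{lemma}\label{cont}
Let $\mathcal O\subset\Ss(\R^n)$ be the set of data whose solution is global and belongs to $L^2(\R;L^\infty)$. Then $\mathcal O$ is open. For every $m$, the map from the datum to the profile is continuous from $\mathcal O$ to $L^\infty(\R;\Sigma^m)$, and the profile has limits in $\Sigma^m$ as $t\to\pm\infty$. For the defocusing equation with $n=2,3,4$ we have $\mathcal O=\Ss(\R^n)$.
\end{lemma}

\begin{proof}
Let $u(0)\in\mathcal O$ and let $u'(0)$ be close to it. As long as $\|u-u'\|_{L^2L^\infty}\le1$, the difference $p-p'$ is small in $L^2$ by Lemma \ref{diff} and bounded in $\Sigma^{m+1}$ by \eqref{persist}. Hence it is small in $\Sigma^m$, and \eqref{disp} closes the bootstrap. The limits exist because $\|\partial_tp\|_{L^2}$ is integrable and $p$ is bounded in $\Sigma^{m+1}$.

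In the defocusing case with $n=2,3,4$, solutions with $H^1$ data are global and lie in $L^{n+2}(\R^{1+n})$, by \cite{Do}, \cite{GV}, \cite{RV} respectively. Let $r=2(n+2)/n$ and let $Z_t$ be $\partial_l$ or $x_l+2it\partial_l$. The proof of \eqref{moser} also gives
\[
\|Z_t^mF(u)\|_{L^{r'}}\lesssim\|u\|^2_{L^{n+2}}\|Z_t^mu\|_{L^r}.
\]
Apply Strichartz estimates on finitely many intervals on which the $L^{n+2}_{t,x}$ norm is small. This bounds $p$ in $\Sigma^m$, and \eqref{disp} gives $u\in L^2L^\infty$.
\end{proof}

We next introduce the norm in which the increments are measured. Let $\chi\in C_c^\infty(|x|<2)$ equal $1$ on the unit ball, and set
\begin{gather*}
Q_R=\chi(x/R^a)\chi(D/R^b),\qquad P_1=Q_1,\qquad P_R=Q_R-Q_{R/2}\quad(R\ge2),\\
\Zz_R=\{z\in\Z^{2n}:R\le\Lambda(z)<2R\},\qquad \kappa_R(t)=\min(R^b,R^a/|t|)^{n/2}.
\end{gather*}
We call $\Zz_R$ the shell $R$. It has $O(R^{2d})$ elements. Define
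\[
\|f\|_R=\max\Big(\max_{z\in\Zz_R}|\langle f,e_z\rangle|,\ \sup_{t\in\R}\kappa_R(t)^{-1}\|e^{it\Delta}P_Rf\|_{L^\infty}\Big).
\]
Since $\|Q_Rf\|_{L^1}\lesssim R^{an/2}\|f\|_{L^2}$ and $\|\widehat{Q_Rf}\|_{L^1}\lesssim R^{bn/2}\|f\|_{L^2}$, we have
\begin{equation}\label{bern}
\|f\|_R\lesssim\|f\|_{L^2}.
\end{equation}
We also have, for $m\geq 2n$ and with $C_1$ independent of $m$,
\begin{equation}\label{loc}
\|f\|_R\lesssim_mR^{C_1}\big(R^{-am}\|\langle x\rangle^mf\|_{L^2}+R^{-bm}\|f\|_{H^m}\big)^{1/2}\|f\|_{L^2}^{1/2}.
\end{equation}
To see this, call $\omega$ the expression in parentheses. If $z=(j,k)\in\Zz_R$, then $\langle j\rangle\gtrsim R^a$ or $\langle k\rangle\gtrsim R^b$, so $|\langle f,e_z\rangle|\lesssim\min(\omega,\|f\|_{L^2})$. Next, $\|(1-Q_R)f\|_{L^2}\lesssim\omega$, and hence $\|P_Rf\|_{L^2}\lesssim\omega$. Interpolating with $\|P_Rf\|_{\Sigma^{2n}}\lesssim R^C\|f\|_{L^2}$ and using \eqref{disp}, we get \eqref{loc}.

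Fix $\sigma'\in(\sigma_c,\sigma)$ and put
\[
\|f\|_X=\sup_RR^{\sigma'}\|f\|_R,\qquad\rho(t)=\sum_RR^{-\sigma'}\kappa_R(t).
\]
For $n\ge2$ one has $\|\kappa_R\|_{L^2(\R)}\sim R^{\sigma_c}$ and $\kappa_R(t)\le R^{\sigma_c}|t|^{-1/2}$. Therefore
\begin{equation}\label{rho}
\|e^{it\Delta}f\|_{L^\infty}\le\rho(t)\|f\|_X,\qquad\rho\in L^2(\R),\qquad\rho(t)\lesssim|t|^{-1/2}.
\end{equation}
Moreover $\Sigma^m\subset X\subset\Hh^s_{a,b}$ for $m$ large and $s<\sigma'-d$.

\begin{lemma}\label{net}
For every $R$ and $0<\gamma<\frac12$ there is a set $\mathcal D$ of at most $(R/\gamma)^C$ functions, with $L^2$ norms at most $C$, such that
\[
\|f\|_R\le\max_{e\in\mathcal D}|\langle f,e\rangle|+\gamma\|f\|_{L^2}.
\]
\end{lemma}

\begin{proof}
The functions $e_{t,x}=\kappa_R(t)^{-1}P_R^*e^{-it\Delta}\delta_x$ are bounded in $L^2$ by \eqref{bern}. It suffices to find a $\gamma$-net for them, up to unimodular constants. The kernel of $P_R$ is a Schwartz function whose seminorms grow polynomially in $R$. So for $|t|\le1$ the map $(t,x)\mapsto e_{t,x}\in L^2$ is $O(R^C)$-Lipschitz and has size $O(R^C\langle x\rangle^{-1})$. For $|t|\ge1$, up to a unimodular constant,
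\[
e^{-it\Delta}\delta_x(y)=(4\pi|t|)^{-n/2}e^{-i|y|^2/4t+iy\cdot x/2t},
\]
and the same two properties hold in the variables $(1/t,x/t)$. In both cases a grid of mesh $(\gamma/R)^C$ in a ball of radius $(R/\gamma)^C$ gives the net.
\end{proof}

\section{Stochastic bounds}\label{sec:sto}

\subsection{Wave packets and rotations}
A family of functions $f_z(x)=e^{ik\cdot x}\psi_z(x-j)$, $z=(j,k)\in\Z^{2n}$, is called \emph{admissible} if
\[
[f]_m:=\sup_z\Lambda(z)^\sigma\|\psi_z\|_{\Sigma^m}<\infty\quad\text{for all }m .
\]
For $q\in S^\sigma$ the family $f_z=q^we_z$ is admissible, and $[f]_m$ is bounded by a seminorm of $q$. Indeed $\psi_z=(2\pi)^{-n/2}q(z+\cdot)^w\vartheta$, and every derivative of the symbol $y\mapsto\Lambda(z)^\sigma q(z+y)$ is $O(\langle y\rangle^{\sigma/\mu})$ uniformly in $z$. Such symbols act equicontinuously on $\Ss$.

An admissible family satisfies $|\langle f_z,f_{z'}\rangle|\lesssim[f]_m^2\Lambda(z)^{-\sigma}\Lambda(z')^{-\sigma}\langle z-z'\rangle^{-m}$. Schur's test gives
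\begin{equation}\label{orth}
\Big\|\sum_zc_zf_z\Big\|_{L^2}^2\lesssim[f]^2_{2n+1}\sum_z\Lambda(z)^{-2\sigma}|c_z|^2 .
\end{equation}

Let $u_{K,N}(t;g)$ be the solution with datum $\sum_{K\le R\le N}\sum_{z\in\Zz_R}g_zf_z$. It vanishes if $N<K$, and $u_N=u_{1,N}$. Denote its profile by $p_{K,N}$, and put
\[
w_{K,N}=p_{K,N}-p_{K,N/2}.
\]
The compact group $\K=\prod_R(\T\times\T^n\times\T^n)$ acts on sequences $g$ by
\[
(\tau g)_z=e^{i(\phi_R+k\cdot h_R+j\cdot\eta_R)}g_z,\qquad z=(j,k)\in\Zz_R,\quad\tau=(\phi_R,h_R,\eta_R)_R .
\]
This action preserves the law of $g$. Define
\[
\Aa_{K,N}(g)=\Big(\int_\R\sup_{\tau\in\K}\|u_{K,N}(t;\tau g)\|_{L^\infty}^2dt\Big)^{1/2},\qquad\Aa_N=\Aa_{1,N},
\]
with value $\infty$ if one of these solutions is not global. The goal of this section is the following statement.

\begin{proposition}\label{key}
There are $c>0$ and $m_*$ with the following property. For all $A,B\ge1$ there is $N_1(A,B)$ such that, if $[f]_{m_*}\le B$ and $N_0\ge N_1(A,B)$, then outside an event of probability at most $1/N_0$ the bound $\Aa_{N_0}\le A$ implies
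\begin{equation}\label{incr}
\Aa_N\le A+1,\qquad\sup_{t\in\R,\,\tau\in\K}\|w_{1,N}(t;\tau g)\|_X\le N^{-c}\qquad\text{for all }N>N_0 .
\end{equation}
\end{proposition}

We fix the parameters
\[
\alpha=\sigma-\sigma',\qquad c=\frac\alpha4,\qquad\delta=\frac c{2(d+\sigma)},\qquad0<\varepsilon<\min\Big(\frac c2,\delta,\frac{\delta\alpha}{1+\sigma}\Big).
\]
Note that $\delta<\frac12$. The integer $m_*>2n$ is chosen below in terms of these parameters. Implicit constants may depend on $A$ and $B$, but not on dyadic numbers or on time. We treat $t\ge0$; negative times are identical.

\subsection{The bound on one increment}
Fix $K\le N$ and $D\in\{N^{-c},N^{-2c}\}$, and write $w=w_{K,N}$. Only the shells $R\le N$ matter here. For $t\ge0$ let $G(t)$ be the set of $g$ such that
\begin{itemize}
\item $|g_z|\le N^\varepsilon$ on these shells, and $\Aa_{K,N/2}(g)\le A+1$;
\item for every $\tau\in\K$, the solution $u_{K,N}(\cdot;\tau g)$ exists on $[0,t]$ and satisfies $\|w(s;\tau g)\|_X\le D$ for $0\le s<t$.
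\end{itemize}
These sets are $\K$-invariant and decrease with $t$. The second condition is empty at $t=0$.

\begin{lemma}\label{step}
If $N$ is large in terms of $A,B$, the following holds outside an event of probability at most $e^{-N^\varepsilon}$. For every $t\ge0$ such that $g\in G(t)$, and every $\tau\in\K$,
\begin{equation}\label{improve}
\|w(t;\tau g)\|_R\le\tfrac12DR^{-\sigma'}\qquad\text{whenever }\max(R,K)\ge N^\delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $g\in G(t)$. By \eqref{rho}, both $u=u_{K,N/2}$ and $u=u_{K,N}$ satisfy $\int_0^t\sup_\tau\|u(s;\tau g)\|^2_{L^\infty}ds\lesssim1$. So Lemmas \ref{diff} and \ref{fields} apply on $[0,t]$ with uniform constants.

\medskip\noindent{\bf Step 1. Averages over rotations.}
For $L\le2N$ and $\theta=(h,\eta)$, let $\tau^L_\theta\in\K$ have components $(0,h,\eta)$ on the shells $R\ge L$ and zero on the others. We apply Lemma \ref{fields} to the two families of solutions with coefficients $\tau^L_\theta g$.

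At time zero, a packet in a shell $\ge L$ has the form $g_ze^{ik\cdot(x+h)+ij\cdot\eta}\psi_z(x-j)$. The operator $\partial_{x_l}-\partial_{h_l}$ replaces $\psi_z$ by $\partial_l\psi_z$, and $x_l+i\partial_{\eta_l}$ replaces $\psi_z(y)$ by $y_l\psi_z(y)$. No factor $k$ or $j$ appears. On a packet in a shell $<L$, the $m$-th powers of these operators cost $O(L^{bm})$ and $O(L^{am})$ respectively. There are $O(N^{2d})$ packets, and $|g_z|\le N$.

Derivatives in $\theta$ integrate to zero. Thus the average $\overline w=\int w(t;\tau^L_\theta g)\,d\theta$ satisfies, for $0\le m\le m_*$,
\[
\|\overline w\|_{H^m}\lesssim N^{2d+1}L^{bm},\qquad\|\langle x\rangle^m\overline w\|_{L^2}\lesssim N^{2d+1}L^{am}.
\]
By \eqref{loc},
\[
\|\overline w\|_R\lesssim N^{2d+1}R^{C_1}(L/R)^{\mu m_*/2}\qquad(L\le2R).
\]
Suppose that $L\le2RN^{-\varepsilon}$. Since also $L\le2N$, both $N$ and $R$ are bounded by a fixed power of $2R/L$, up to a constant. Choosing $m_*$ large, we obtain
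\begin{equation}\label{avg}
\Big\|\int w(t;\tau^L_\theta g)\,d\theta\Big\|_R\lesssim N^{-4\sigma}R^{-\sigma},\qquad L\le2\min(N,RN^{-\varepsilon}).
\end{equation}
The same holds for $\tau g$, as $G(t)$ is invariant. For $L=2N$ the rotation acts trivially, so \eqref{avg} proves \eqref{improve} for $R>N^{1+\varepsilon}$. From now on $R\le N^{1+\varepsilon}$. Then $DR^{-\sigma'}\ge N^{-3\sigma}$, and errors of size $O(N^{-4\sigma})$ are harmless.

\medskip\noindent{\bf Step 2. Reduction to finitely many times and functionals.}
By \eqref{persist} and \eqref{disp}, for $g\in G(t)$ and $s\le t$,
\[
\|w(s)\|_{L^2}\lesssim N^C,\qquad\|\partial_sw(s)\|_{L^2}\lesssim N^C\langle s\rangle^{-2}.
\]
Choose times $0=t_0<\dots<t_J<t_{J+1}=\infty$ with equally spaced $\arctan t_i$, where $J$ is a large power of $N$. If $t\in[t_i,t_{i+1})$ and $g\in G(t)$, then $g\in G(t_i)$ and $\|w(t)-w(t_i)\|_{L^2}\le N^{-4\sigma}$. By \eqref{bern} it is enough to consider $t=t_i$. By Lemma \ref{net}, up to errors $O(N^{-4\sigma})$, the seminorms $\|\cdot\|_R$ can be tested against a fixed set $\mathcal D$ of at most $N^C$ functions bounded in $L^2$.

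\medskip\noindent{\bf Step 3. Concentration.}
Write $g_R=(g_z)_{z\in\Zz_R}$, with Euclidean norm $|g_R|$. For $g,g'\in G(t_i)$, Lemma \ref{diff}, \eqref{rho} and \eqref{orth} give
\begin{equation}\label{lip}
\|w(t_i;g)-w(t_i;g')\|_{L^2}\lesssim N^{-\sigma}|g_N-g_N'|+D\Big(\sum_{R<N}R^{-2\sigma}|g_R-g_R'|^2\Big)^{1/2}.
\end{equation}
Call the right side $\operatorname{dist}(g,g')$. Let $\Phi$ be the real or imaginary part of $\langle w(t_i;\cdot),e\rangle$, with $e\in\mathcal D$. If $G(t_i)$ is not empty, we extend $\Phi$ from $G(t_i)$ to all $g$ by McShane's formula
\[
\Phi(g)=\inf_{g'\in G(t_i)}\big(\Phi(g')+C\operatorname{dist}(g,g')\big).
\]
The extension is $C$-Lipschitz for $\operatorname{dist}$. As a function of the shells $\ge L$, where $L\le N$, it therefore has Euclidean Lipschitz constant $O(\ell_L)$, with
\[
\ell_L=N^{-\sigma}+DL^{-\sigma}.
\]

Suppose that $\tau,\tau'\in\K$ agree on the shells $<L$, and condition on $g$ in these shells. Then $\Phi(\tau g)$ and $\Phi(\tau'g)$ have the same law, so their difference has mean zero. Recall that a real $\ell$-Lipschitz function of a standard Gaussian vector differs from its mean by more than $\lambda$ with probability at most $2e^{-\lambda^2/2\ell^2}$ (see \cite{Le}). Hence
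\[
\PP\big(|\Phi(\tau g)-\Phi(\tau'g)|>N^\varepsilon\ell_L\big)\le2e^{-N^{2\varepsilon}/C}.
\]

Only $O(\log N)$ angles act on the shells $\le N$. Restricting each angle to a grid of mesh $N^{-C}$ leaves $e^{O(\log^2N)}$ pairs $(\tau,\tau')$, and changes $\Phi(\tau g)$ by $O(N^{-4\sigma})$ when $|g_z|\le N^\varepsilon$. Take a union bound over these pairs and over $i$, $e$, $L$. Outside an event of probability $e^{-N^\varepsilon}$, we find that $g\in G(t_i)$ implies
\begin{equation}\label{osc}
\|w(t_i;\tau g)-w(t_i;\tau'g)\|_R\lesssim N^\varepsilon\ell_L
\end{equation}
for all $R\le N^{1+\varepsilon}$, all $L\le N$, and all $\tau,\tau'$ which agree on the shells $<L$.

\medskip\noindent{\bf Step 4. Conclusion.}
Let $N^\delta\le R\le N^{1+\varepsilon}$, and let $L$ be the largest dyadic number not exceeding $RN^{-\varepsilon}$. Take $\tau'=\tau^L_\theta\tau$ in \eqref{osc}, integrate in $\theta$, and use \eqref{avg}. Since $D\ge N^{-\alpha/2}$,
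\[
\|w(t_i;\tau g)\|_R\lesssim N^{\varepsilon(1+\sigma)}\big(N^{-\alpha}+DR^{-\alpha}\big)R^{-\sigma'}\lesssim N^{\varepsilon(1+\sigma)-\delta\alpha}DR^{-\sigma'} .
\]
Finally let $R<N^\delta\le K$. Take $L=K$, and let $\tau'$ differ from $\tau$ by the phase $\pi$ on all shells $\ge K$. The equation is odd, so $w(t_i;\tau'g)=-w(t_i;\tau g)$. Now \eqref{osc} gives
\[
\|w(t_i;\tau g)\|_R\lesssim N^\varepsilon\big(N^{-\alpha}+DK^{-\alpha}\big)K^{-\sigma'}\lesssim N^{\varepsilon-\delta\alpha}DR^{-\sigma'} .
\]
Both powers of $N$ are negative, and \eqref{improve} follows for large $N$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
We discard the exceptional events of Lemma \ref{step} for all $N\ge N_0^\delta$, all $K\le N$, both values of $D$ and both time directions. For the same $N$ we also discard the event that $|g_z|>N^\varepsilon$ for some $z$ in a shell $\le N$. The total probability is at most $1/N_0$ when $N_0$ is large.

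We shall twice use the following continuity argument. Assume that $g\in G(0)$, and that $g\in G(t)$ implies $\sup_\tau\|w(t;\tau g)\|_X\le D/2$. Then $g\in G(t)$ for all $t$. Indeed, the set of such $t$ is closed, because solutions bounded in $L^2L^\infty$ continue. It is open in $[0,\infty)$, because $w$ is continuous in $(t,\tau)$ with values in $X$ and $\K$ is compact.

\medskip\noindent{\bf Step 1. Data without low shells.}
We claim that
\begin{equation}\label{tail}
\sup_{t,\tau}\|w_{K,N}(t;\tau g)\|_X\le N^{-2c}\qquad\text{if }K\ge N_0^\delta\text{ and }K\le N\le K^{1/\delta}.
\end{equation}
Fix $K$ and argue by induction on $N$. The previous increments and \eqref{rho} give $\Aa_{K,N/2}\le CK^{-2c}\le1$. Hence $g\in G(0)$, where we take $D=N^{-2c}$. Since $K\ge N^\delta$, Lemma \ref{step} covers every $R$, and the continuity argument gives \eqref{tail}.

\medskip\noindent{\bf Step 2. The full data.}
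We prove \eqref{incr} by induction on $N>N_0$. The previous increments give $\Aa_{N/2}\le A+CN_0^{-c}\le A+1$. Hence $g\in G(0)$ for the increment $w_{1,N}$, with $D=N^{-c}$. Suppose that $g\in G(t)$. Lemma \ref{step} covers $R\ge N^\delta$.

For $R<N^\delta$ we compare with $w_{K,N}$, where $K$ is the smallest dyadic number $\ge N^\delta$, so that \eqref{tail} applies. The two increments agree at time zero. By \eqref{orth}, the data of $u_{1,N/2}$ and $u_{K,N/2}$ differ by $O(N^\varepsilon K^d)$ in $L^2$. Lemma \ref{diff}, with $W'=u_{K,N}-u_{K,N/2}$, yields
\begin{equation}\label{compare}
\|w_{1,N}(t;\tau g)-w_{K,N}(t;\tau g)\|_{L^2}\lesssim N^{-2c+\varepsilon}K^d .
\end{equation}
By \eqref{bern} and \eqref{tail}, for $R<N^\delta$,
\[
R^{\sigma'}\|w_{1,N}(t;\tau g)\|_R\lesssim N^{-2c+\varepsilon+\delta(d+\sigma)}=N^{\varepsilon-c/2}D .
\]
This is at most $D/2$ for large $N$, and the continuity argument completes the induction. \qed

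\begin{corollary}\label{crit}
Almost surely on the event $\{\liminf_N\Aa_N<\infty\}$, scattering holds and $\limsup_N\Aa_N<\infty$.
\end{corollary}

\begin{proof}
Fix an integer $A$ and an exponent $\sigma'$. By the Borel--Cantelli lemma, almost surely the implication in Proposition \ref{key} holds for all large dyadic $N_0$. If $\liminf\Aa_N<A$, then \eqref{incr} holds for some $N_0$, so the profiles of $u_N$ form a Cauchy sequence in $L^\infty(\R;X)$. By Lemma \ref{cont} each of them is continuous in $X$ and has limits at $\pm\infty$. The same is then true of their limit. It remains to use \eqref{rho} and $X\subset\Hh^s_{a,b}$, and to let $A\to\infty$ and $\sigma'\to\sigma$ along sequences.
\end{proof}

\section{Proof of Theorem \ref{small} and of Theorem \ref{main}(ii)}

By Lemma \ref{cont} and the compactness of $\K$, for fixed $N$ and $g$ the quantity $\Aa_N$ is a continuous function of the finitely many packets $f_z\in\Ss$ involved, on the open set where it is finite. It vanishes when these packets vanish.

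\subsection{Proof of Theorem \ref{small}}
Let $B\ge\max(1,[f]_{m_*})$ and $N_0\ge N_1(1,B)$. For the family $\lambda f$ we have $\PP(\Aa_{N_0}\le1)\to1$ as $\lambda\to0$. By Proposition \ref{key} and Corollary \ref{crit}, the lower limit of the probability of scattering is at least $1-1/N_0$. Since $N_0$ is arbitrarily large, the second claim follows.

Now fix such an $N_0\geq4$, and multiply only the packets in the shells $\le N_0$ by a small $\lambda>0$. The same argument shows that $\limsup\Aa_N<\infty$ with probability at least $\frac12$. This change of the packets amounts to multiplying finitely many $g_z$ by $\lambda$, which replaces the law of $g$ by an equivalent one. So for the original family the event $\{\limsup\Aa_N<\infty\}$ has positive probability, and Corollary \ref{crit} applies. \qed

\subsection{Proof of Theorem \ref{main}(ii)}
Now $\mathcal O=\Ss$, so $\Aa_N$ is always finite. For an integer $l\ge1$, let $E_l$ be the set of $m\in E$ for which there exist $A,B\ge1$ and $N_0\ge\max(l,N_1(A,B))$ such that the family of $q_m$ satisfies
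\[
[f]_{m_*}<B,\qquad\PP(\Aa_{N_0}<A)>1-1/l .
\]
The set $E_l$ is open, by the continuity of $\Aa_{N_0}$ and Fatou's lemma.

Suppose that $q_m$ is Schwartz. Almost surely $g_z$ grows at most polynomially, so $\sum_z(\tau g)_zf_z$ converges in $\Ss$, uniformly in $\tau$. The data of all the solutions $u_N(\cdot;\tau g)$ then lie in a compact subset of $\Ss$. Lemma \ref{cont} and \eqref{disp} give $\sup_N\Aa_N<\infty$ almost surely. Choosing first $A$ and then $N_0$, we see that $m\in E_l$. Thus $E_l$ is dense.

For $m\in E_l$, Proposition \ref{key} gives $\PP(\sup_N\Aa_N<\infty)\ge1-2/l$. By Baire's theorem $\bigcap_lE_l$ is a dense $G_\delta$ set. For $m$ in this set $\sup_N\Aa_N<\infty$ almost surely, and Corollary \ref{crit} applies. \qed

\subsection{Independence of the regularization}\label{sec:reg}
We prove the last assertion of Theorem \ref{main} for any $q$ such that $\sup_N\Aa_N<\infty$ almost surely. We may assume that $\sigma_1=\sigma$. Let $B$ bound $[f]_{m_*}$ for $q$ and for all the $q_\nu$. Given $\gamma>0$, choose $A$ with $\PP(\sup_N\Aa_N\ge A)<\gamma$, and then $N_0\ge N_1(A,B)$.

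As $\nu\to\infty$, the quantity $\Aa_{N_0}$ and the profile of $u_{N_0}$ associated with $q_\nu$ converge almost surely to those associated with $q$, the latter in $L^\infty(\R;X)$. For each $\nu$, the solutions $u_N$ converge to the solution with datum $q_\nu^w\zeta$, by Lemma \ref{cont}. Apply Proposition \ref{key} to $q$ and to $q_\nu$. For large $\nu$, the two limiting profiles are within $CN_0^{-c}$ of each other in $L^\infty(\R;X)$, outside an event of probability $2\gamma+2/N_0$. Letting $N_0\to\infty$ and $\gamma\to0$ proves the claim.

\section{Energy estimates}

From now on the equation is defocusing and $n\in\{2,3,4\}$. For $t>0$, the pseudoconformal transform
\begin{equation}\label{pc}
u(t,x)=t^{-n/2}e^{i|x|^2/4t}\,\widetilde u(-1/t,x/t)
\end{equation}
turns \eqref{NLS} into
\begin{equation}\label{NLSpc}
i\partial_s\widetilde u+\Delta\widetilde u=\nu(s)F(\widetilde u),\qquad\nu(s)=|s|^{n-2},\quad s<0 .
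\end{equation}

\begin{proposition}\label{energy}
Let $n-1<r<r'<n$. Let $V$ and $V+v$ be Schwartz solutions of \eqref{NLSpc} on $[-S,0)$ with
\[
\sup_s\|V(s)\|_{C^{r'}}+\|v(-S)\|_{H^r}\le M .
\]
Then $\sup_s\|v(s)\|_{H^r}\le C(S,M)$.
\end{proposition}

\begin{proof}
Constants may depend on $S$ and $M$. We use that multiplication by $V$ is bounded on $W^{r,p}$ for $1<p<\infty$. The function $v$ solves
\[
i\partial_sv+\Delta v=\nu\big(F(V+v)-F(V)\big).
\]

\noindent{\bf Step 1. The $H^1$ bound.}
Let
\[
\Pi=\tfrac14|V+v|^4-\tfrac14|V|^4-\operatorname{Re}\big(\bar vF(V)\big),\qquad\mathcal E=\int\tfrac12|\nabla v|^2+|v|^2+\nu\Pi\,dy .
\]
Taylor's formula gives $\Pi\ge|v|^2\int_0^1(1-\lambda)|V+\lambda v|^2d\lambda\gtrsim|v|^4$. Since $\nu'\le0$, the equation for $v$ yields
\[
\frac{d\mathcal E}{ds}\le\nu\operatorname{Re}\int\overline{\partial_sV}\,\big(|v|^2v+2V|v|^2+\bar Vv^2\big)dy+C\nu\int|v|^2+|v|^3dy .
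\]
Insert $\partial_sV=i\Delta V-i\nu F(V)$ and integrate by parts once, as in \cite{BKTV}. Since $V$ and $\nabla V$ are bounded,
\[
\frac{d\mathcal E}{ds}\lesssim\nu\int(|v|+|v|^2)|\nabla v|+|v|^2+|v|^3dy\lesssim\mathcal E .
\]
Therefore $\|v\|_{L^\infty H^1}\lesssim1$.

\medskip\noindent{\bf Step 2. The cases $n=2,3$.}
The terms of $F(V+v)-F(V)$ which are linear in $v$ are bounded in $L^\infty H^1$. By Sobolev embedding, the others are bounded in $L^\infty W^{1,4/3}$ if $n=2$, and in $L^\infty W^{1,6/5}$ if $n=3$. Strichartz estimates then bound $v$ in $L^4W^{1,4}$ and in $L^2W^{1,6}$ respectively, hence in $L^2L^\infty$. Since
\[
\|F(V+v)-F(V)\|_{H^r}\lesssim(1+\|v\|^2_{L^\infty})\|v\|_{H^r},
\]
Gr\"onwall's lemma gives the result.

\medskip\noindent{\bf Step 3. The case $n=4$.}
We first bound $v$ in $L^4L^8$. On an interval $I$ with $|I|\le1$, the terms which are linear or quadratic in $v$ are $O(|I|^{1/2})$ in $L^1H^1+L^2W^{1,4/3}$, by Step 1. On $I=[-s_0,s]$, with $s<0$, Strichartz estimates and $W^{1,8/3}\subset L^8$ give
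\[
\|v\|_{L^4L^8}\lesssim1+s_0^2\|v\|^2_{L^4L^8}.
\]
For small $s_0=s_0(S,M)$, a bootstrap bounds this norm on $[-s_0,0)$.

On $[-S,-s_0]$ the function $v_1=|s|v$ solves $i\partial_sv_1+\Delta v_1=F(v_1)+e$, where $\nabla e=O(|I|^{1/2})$ in $L^1L^2+L^2L^{4/3}$ on each short interval $I$. We use two known results. By \cite{RV}, solutions of the equation with $e=0$ are global, with $L^6_{s,y}$ norm at most a constant $C_E$ depending only on their energy. By the stability theorem \cite[Theorem 3.8]{KV}, an approximate solution bounded in $L^\infty\dot H^1\cap L^6_{s,y}$, whose error is small enough in terms of these bounds, is within distance $1$ in $L^6_{s,y}$ of the exact solution with the same datum, and has bounded $\dot H^1$ Strichartz norms. Hence, if $|I|$ is small in terms of $S$ and $M$, the bound $\|v_1\|_{L^6_{s,y}}\le C_E+2$ on an initial segment of $I$ improves to $C_E+1$. By continuity it holds on $I$, and $v_1$ is bounded in $L^4(I;L^8)$. Summing over finitely many intervals bounds $v$ in $L^4([-S,0);L^8)$.

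Finally, Strichartz estimates and the fractional Leibniz rule give, on $I=[s_1,s_2]$ with $|I|\le1$,
\[
\|v\|_{L^\infty H^r}\le\|v(s_1)\|_{H^r}+C\big(\|v\|^2_{L^4L^8}+|I|^{1/2}\big)\|v\|_{L^\infty H^r}.
\]
We conclude by splitting $[-S,0)$ into a bounded number of intervals on which the last term can be absorbed.
\end{proof}

\section{Proof of Theorem \ref{main}(i)}

By Corollary \ref{crit} and Section \ref{sec:reg}, it suffices to show that $\sup_N\Aa_N<\infty$ almost surely. The two time directions are treated in the same way, so in this section the integrals defining $\Aa$ are taken over $t\ge0$.

\subsection{Removing the large part of the solution}
Let $N_0$ be large, and restrict to the $\K$-invariant set
\begin{equation}\label{box}
|g_z|\le N_0\quad\text{on the shells }\le N_0 .
\end{equation}
On this set the data of the solutions $u_{K,N_0}$ range over a compact subset of $\Ss$. So there is a deterministic $T_0>0$ such that
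\begin{equation}\label{short}
\int_0^{T_0}\sup_\tau\|u_{K,N_0}(t;\tau g)\|^2_{L^\infty}dt\le1\qquad\text{for all }K .
\end{equation}
For $N\ge N_0$, define $u^\sharp_{K,N}$ to be $u_{K,N}$ on $[0,T_0)$. On $[T_0,\infty)$, define it as the solution with
\[
u^\sharp_{K,N}(T_0)=u_{K,N}(T_0)-u_{K,N_0}(T_0).
\]
Define $\Aa^\sharp_{K,N}$ and, for $N>N_0$, $w^\sharp_{K,N}$ accordingly. Then $u^\sharp_{K,N_0}$ vanishes after $T_0$, so $\Aa^\sharp_{K,N_0}\le1$. The jump at $T_0$ does not depend on $N$, so the increments $w^\sharp_{K,N}$ are continuous in time.

\begin{lemma}\label{sharp}
For $N_0$ large, outside an event of probability at most $2/N_0$, the bound \eqref{box} holds and
\[
\Aa^\sharp_{1,N}\le2,\qquad\sup_{t\ge0,\,\tau\in\K}\|w^\sharp_{1,N}(t;\tau g)\|_X\le N^{-c}\qquad\text{for all }N>N_0 .
\]
\end{lemma}

\begin{proof}
We repeat the proof of Proposition \ref{key} with $A=1$, for the increments with $N>N_0$, after adding \eqref{box} to the definition of $G(t)$. Both inductions start from $\Aa^\sharp_{K,N_0}\le1$, or from the zero solution when $K>N_0$. The increments are still continuous in time and odd in $g$. The equation was otherwise used only through Lemmas \ref{diff} and \ref{fields}, and through the bound on $\partial_sw$, which holds on both sides of $T_0$. We apply the two lemmas separately on $[0,T_0]$ and on $[T_0,t]$, so only the jump $-u_{K,N_0}(T_0)$ has to be estimated.

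By \eqref{short}, both lemmas apply to $u_{K,N_0}$ on $[0,T_0]$, with constants independent of $N_0$ and $T_0$. Its datum consists of some of the packets in the datum of $u_{K,N/2}$. This has three consequences.
\begin{itemize}
\item The profile of the jump satisfies the bounds $N^{2d+1}L^{bm}$ and $N^{2d+1}L^{am}$ for the operators $Z^m$ in Step 1 of Lemma \ref{step}. So \eqref{avg} and the polynomial bounds of Step 2 remain true.
\item The jumps for $g$ and $g'$ differ in $L^2$ by at most $C(\sum_{R<N}R^{-2\sigma}|g_R-g'_R|^2)^{1/2}$. So \eqref{lip} remains true.
\item The jumps of $u^\sharp_{1,N/2}$ and $u^\sharp_{K,N/2}$ differ by $O(N^\varepsilon K^d)$ in $L^2$. So \eqref{compare} remains true.
\end{itemize}
The rest of the proof is unchanged.
\end{proof}

\subsection{Conclusion}
Work outside the exceptional event of Lemma \ref{sharp}, and fix $N>N_0$ and $\tau\in\K$. On $[T_0,\infty)$ the function $U=u^\sharp_{1,N}(\cdot;\tau g)$ solves the equation. Its profile $p$ is the sum of the increments $w^\sharp_{1,N'}$ with $N_0<N'\le N$, so $\|p(t)\|_X\le1$.

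Let $V$ be the transform \eqref{pc} of $U$, and $V_R$ that of $e^{it\Delta}P_Rp(t)$, so that $V=\sum_RV_R$. By the definition of $X$,
\[
\|V_R\|_{L^\infty}\le t^{n/2}\kappa_R(t)R^{-\sigma'}\le R^{an/2-\sigma'} .
\]
The explicit kernel of $e^{it\Delta}$ gives
\[
V_R(-1/t,y)=(4\pi i)^{-n/2}\int e^{-iy\cdot x/2}e^{i|x|^2/4t}P_Rp(t,x)\,dx .
\]
Since $P_Rp$ is supported in $|x|\le2R^a$, the Fourier transform of $V_R$ is supported in the ball of radius $R^a$. The hypothesis $b\ge3a$ gives
\[
\sigma'-\frac{an}2>\sigma_c-\frac{an}2=\frac{(n-1)(b-a)}2\ge(n-1)a .
\]
By Bernstein's inequality, $V$ is therefore bounded in $C^{r'}$ for some $r'\in(n-1,n)$, uniformly in $N$, $\tau$ and time.

Let $V+v$ be the transform of $u_N(\cdot;\tau g)$. At $s=-1/T_0$, the function $v$ is the transform of $u_{N_0}(T_0;\tau g)$. It does not depend on $N$ and is bounded in $\Ss$ uniformly in $\tau$. Proposition \ref{energy} bounds $v$ in $H^r$ for some $r>n-1\ge n/2$, hence in $L^\infty$. Returning to the original variables,
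\[
\sup_{N>N_0,\,\tau\in\K}\|u_N(t;\tau g)\|_{L^\infty}\le C(N_0)\,t^{-n/2},\qquad t\ge T_0 .
\]
On $[0,T_0)$ we have $u_N=u^\sharp_{1,N}$ and $\Aa^\sharp_{1,N}\le2$. Thus $\sup_N\Aa_N<\infty$ with probability at least $1-2/N_0$. Letting $N_0\to\infty$ completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{BOP} \'A. B\'enyi, T. Oh, O. Pocovnicu, On the probabilistic Cauchy theory of the cubic nonlinear Schr\"odinger equation on $\R^d$, $d\ge3$, Trans. Amer. Math. Soc. Ser. B 2 (2015).
\bibitem{BCG} P. Boggiatto, E. Cordero, K. Gr\"ochenig, Generalized anti-Wick operators with symbols in distributional Sobolev spaces, Integral Equations Operator Theory 48 (2004).
\bibitem{Br1} B. Bringmann, Almost sure local well-posedness for a derivative nonlinear wave equation, Int. Math. Res. Not. (2021).
\bibitem{Br2} B. Bringmann, Almost sure scattering for the energy critical nonlinear wave equation, Amer. J. Math. 143 (2021).
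\bibitem{BKTV} N. Burq, H. Koch, N. Tzvetkov, N. Visciglia, Almost surely smoothed scattering for cubic NLS, arXiv:2406.07713.
\bibitem{BL} N. Burq, G. Lebeau, Injections de Sobolev probabilistes et applications, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).
\bibitem{BTh} N. Burq, L. Thomann, Almost sure scattering for the one dimensional nonlinear Schr\"odinger equation, arXiv:2012.13571.
\bibitem{BTz} N. Burq, N. Tzvetkov, Probabilistic well-posedness for the cubic wave equation, J. Eur. Math. Soc. 16 (2014).
\bibitem{Ca} N. Camps, Scattering for the cubic Schr\"odinger equation in 3D with randomized radial initial data, arXiv:2110.10752.
\bibitem{CFU} J.-B. Casteras, J. F\"oldes, G. Uraltsev, Higher order expansion for the probabilistic local well-posedness theory for a cubic nonlinear Schr\"odinger equation, arXiv:2401.08872.
\bibitem{DNY} Y. Deng, A. Nahmod, H. Yue, Random tensors, propagation of randomness, and nonlinear dispersive equations, Invent. Math. 228 (2022).
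\bibitem{Do} B. Dodson, Global well-posedness and scattering for the defocusing, $L^2$-critical, nonlinear Schr\"odinger equation when $d=2$, Duke Math. J. 165 (2016).
\bibitem{DLM} B. Dodson, J. L\"uhrmann, D. Mendelson, Almost sure local well-posedness and scattering for the 4D cubic nonlinear Schr\"odinger equation, Adv. Math. 347 (2019).
\bibitem{GV} J. Ginibre, G. Velo, Scattering theory in the energy space for a class of nonlinear Schr\"odinger equations, J. Math. Pures Appl. 64 (1985).
\bibitem{Gr} K. Gr\"ochenig, Foundations of time-frequency analysis, Birkh\"auser, 2001.
\bibitem{He} B. Helffer, Th\'eorie spectrale pour des op\'erateurs globalement elliptiques, Ast\'erisque 112 (1984).
\bibitem{IRT} R. Imekraz, D. Robert, L. Thomann, On random Hermite series, Trans. Amer. Math. Soc. 368 (2016).
\bibitem{KV} R. Killip, M. Visan, Nonlinear Schr\"odinger equations at critical regularity, Clay Math. Proc. 17 (2013).
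\bibitem{Le} M. Ledoux, The concentration of measure phenomenon, Amer. Math. Soc., 2001.
\bibitem{PRT} A. Poiret, D. Robert, L. Thomann, Probabilistic global well-posedness for the supercritical nonlinear harmonic oscillator, Anal. PDE 7 (2014).
\bibitem{RV} E. Ryckman, M. Visan, Global well-posedness and scattering for the defocusing energy-critical nonlinear Schr\"odinger equation in $\R^{1+4}$, Amer. J. Math. 129 (2007).
\bibitem{SSW1} J. Shen, A. Soffer, Y. Wu, Almost sure well-posedness and scattering of the 3D cubic nonlinear Schr\"odinger equation, arXiv:2110.11648.
\bibitem{SSW2} J. Shen, A. Soffer, Y. Wu, Almost sure scattering for the nonradial energy-critical NLS with arbitrary regularity in 3D and 4D cases, arXiv:2111.11935.
\end{thebibliography}
\end{document}
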